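# Kunen cardinals and measurability beyond dyadic compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Plebanek and Rodríguez proved that the pointwise Baire σ-algebra of $C(2^\kappa)$ equals its norm Borel σ-algebra exactly when $\kappa$ is a Kunen cardinal. We characterize this equality, and its analogue for the weak topology, for all continuous images of adequate compacta. We also describe the Baire measurable norm-continuous functions on $C(2^\kappa)$ for every $\kappa\le\mathfrak c$, Kunen or not. Further theorems treat products, hyperspaces, spaces of measures and Banach lattices. As an application we obtain, in ZFC, a space $C(K)$ whose norm is weak Baire measurable although its dual ball is not weak\* separable. This answers a question of the same authors.

## 1. Introduction

Banach spaces are real, and compact spaces are nonempty and Hausdorff. On a Banach space $X$, let $\mathrm{Bo}$ be the norm Borel σ-algebra and $\mathrm{Ba}_w$ the σ-algebra generated by $X^*$. On $C(K)$, let $\mathrm{Ba}_p$ be the σ-algebra generated by the point evaluations. The last two are the Baire σ-algebras of the weak and pointwise topologies [4], and $\mathrm{Ba}_p\subset\mathrm{Ba}_w\subset\mathrm{Bo}$.

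A cardinal $\kappa$ is *Kunen* if $\mathcal P(\kappa\times\kappa)=\mathcal P(\kappa)\otimes\mathcal P(\kappa)$. Kunen cardinals are at most $\mathfrak c$, and $\omega_1$ is Kunen. Whether $\mathfrak c$ is Kunen is independent of ZFC (see [1]).

### Previous results

Fremlin [5] proved that $\mathrm{Ba}_w=\mathrm{Bo}$ on $\ell_1(\kappa)$ if and only if $\kappa$ is Kunen. Avilés, Plebanek and Rodríguez [1, Theorem 2.8] proved that $\mathrm{Ba}_p=\mathrm{Bo}$ on $C(2^\kappa)$ if and only if $\kappa$ is Kunen. By embedding into $C(2^\kappa)$, they also treated dyadic compacta of Kunen weight and $\ell_1$-sums of Kunen many separable spaces. I know of no later extension of these theorems.

In [2] the same authors constructed a compact space $K$ such that $C(K)^*$ is weak\* separable but its unit ball is not. They asked whether $\mathrm{Ba}_w$-measurability of the supremum norm is equivalent to either separability property. For their space they proved relative measurability of the norm on a dense subset, and left its measurability on $C(K)$ open.

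### New results

We identify subsets of $\Gamma$ with points of $2^\Gamma$. A compact set $K\subset2^\Gamma$ is *adequate* if $B\subset A\in K$ implies $B\in K$. Continuous images of adequate compacta are Bell's *generalized dyadic*, or *centered*, spaces [3] (see also [10]). They include all dyadic compacta.

**Theorem A.** *Let $L$ be a continuous image of an adequate compact space. The following hold on $C(L)$.*

1. *$\mathrm{Ba}_p=\mathrm{Bo}$ if and only if $L$ is separable and its weight $w(L)$ is Kunen.*
2. *$\mathrm{Ba}_w=\mathrm{Bo}$ if and only if $L$ carries a strictly positive Radon probability and $w(L)$ is Kunen.*
3. *The following are equivalent: the supremum norm is $\mathrm{Ba}_w$-measurable; $C(L)^*$ is weak\* separable; $L$ carries a strictly positive Radon probability and $w(L)\le\mathfrak c$.*
4. *If $L$ is separable, then $\mathrm{Ba}_p=\mathrm{Ba}_w$.*

Part 1 covers non-dyadic spaces in ZFC, already in weight $\omega_1$ (Example 7).

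The space of [2, Theorem 2.1] is, by the description in [2, §2], the space of all families of nonzero elements of a measure algebra that have the finite intersection property. It is therefore adequate, of weight $\mathfrak c$. Theorem A gives the following.

**Corollary.** *For the space $K$ of [2], the supremum norm is $\mathrm{Ba}_w$-measurable. Thus, in ZFC, measurability of the supremum norm does not imply weak\* separability of $B_{C(K)^*}$. If $\mathfrak c$ is Kunen, then $\mathrm{Ba}_p\ne\mathrm{Ba}_w=\mathrm{Bo}$ on this $C(K)$.*

The other half of the question in [2] is whether weak\* separability of $C(K)^*$ implies measurability of the norm. We answer it only for the spaces in Theorem A.

The next theorem strengthens the result of [1] for Cantor cubes themselves. For a polynomial $q$ in $n$ variables and $\gamma\in\Gamma^n$, write $q[\gamma]$ for the function $x\mapsto q(x_{\gamma_1},\dots,x_{\gamma_n})$.

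**Theorem B.** *Let $|\Gamma|\le\mathfrak c$, and let $K\subset2^\Gamma$ be adequate and carry a strictly positive Radon probability. A norm-continuous function $\Phi:C(K)\to\mathbb R$ is $\mathrm{Ba}_w$-measurable if and only if*

$(*)$ *for every $n$ and every rational polynomial $q$ in $n$ variables, the function $\gamma\mapsto\Phi(q[\gamma])$ is $\mathcal P(\Gamma)^{\otimes n}$-measurable.*

For $K=2^\kappa$ we have $\mathrm{Ba}_w=\mathrm{Ba}_p$, and $(*)$ is automatic when $\kappa$ is Kunen. For any $\kappa\le\mathfrak c$, condition $(*)$ holds whenever $\Phi$ is invariant under permutations of $\kappa$, since $\Phi(q[\gamma])$ then depends only on which $\gamma_i$ coincide. In particular, every permutation-invariant norm-closed subset of $C(2^{\mathfrak c})$ belongs to $\mathrm{Ba}_p$, in ZFC.

Call a compact space $K$ *Baire–Borel* if $\mathrm{Ba}_p=\mathrm{Bo}$ on $C(K)$. For $1\le\alpha<\omega_1$, let $\mathcal S_\alpha$ consist of the sets
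$$\{f\in C(K):(f(t_k))_k\in B\},\qquad t_k\in K,\quad B\in\mathbf\Sigma^0_\alpha(\mathbb R^{\mathbb N}).$$
Say that $K$ has *order at most $\alpha$* if every norm-open set is in $\mathcal S_\alpha$.

**Theorem C.** *The following hold for arbitrary compact spaces.*

1. *$K$ is Baire–Borel if and only if it has order at most $\alpha$ for some $\alpha<\omega_1$.*
2. *A product $K=\prod_\gamma K_\gamma$ is Baire–Borel if and only if $w(K)$ is Kunen and the orders of the factors have a common countable bound. In particular, for $|L|\ge2$ and $\kappa\ge1$, the power $L^\kappa$ is Baire–Borel if and only if $L$ is Baire–Borel and $\kappa$ is Kunen.*
3. *If $K$ is Baire–Borel, so are its Vietoris hyperspace $\exp K$ and its space $P(K)$ of Radon probabilities.*

Recall that $\exp(2^{\omega_2})$ is not dyadic [11]. Finally, we extend Fremlin's theorem.

**Theorem D.** *A σ-Dedekind complete Banach lattice $X$ satisfies $\mathrm{Ba}_w=\mathrm{Bo}$ if and only if its norm is order continuous, $X^*$ is weak\* separable, and $\operatorname{dens}X$ is Kunen. In particular, the last two conditions characterize this equality for spaces with an unconditional basis of any cardinality.*

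The common tool is Lemma 2, which measurably enumerates the coordinates on which a vector depends. The main theorem of [1] is not used. Indexing the coordinates by points of the Cantor set is a device from [1]. The measures $\mu_A$ and the inclusion–exclusion formula of §4 appear, for one particular space, in [2, §3].

## 2. Preliminaries

Let $\Delta=2^{\mathbb N}$, and let $[t]\subset\Delta$ be the cylinder determined by a finite binary word $t$.

Let $\mathcal F\subset X^*$ and $\Sigma=\sigma(\mathcal F)$. A map $u:X\to I$ is *discretely measurable* if $u^{-1}(J)\in\Sigma$ for **every** $J\subset I$. We use three standard facts.

* **(F1)** If $\{0\}\in\Sigma$, then countably many members of $\mathcal F$ separate the points of $X$, and so $|X|\le\mathfrak c$. The dual $X^*$ is weak\* separable exactly when it contains a countable separating family.
* **(F2)** If $|I|\le\mathfrak c$, the diagonal of $I^2$ belongs to $\mathcal P(I)\otimes\mathcal P(I)$.
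* **(F3)** Cardinals below a Kunen cardinal are Kunen. If $|I|$ is Kunen, then $\mathcal P(I^n)=\mathcal P(I)^{\otimes n}$ for all $n$. In that case any function of finitely many discretely measurable maps into $I$ is discretely measurable.

The next argument is a variant of those in [1, 5].

**Lemma 1.** *If $\mathrm{Ba}_w=\mathrm{Bo}$ on a Banach space $X$, then $\kappa=\operatorname{dens}X$ is Kunen.*

*Proof.* Assume $\kappa$ is uncountable. By Riesz's lemma, choose $x_\alpha$, for $\alpha<\kappa$, at distance greater than $1/2$ from the span of its predecessors. The map $H(\alpha,\beta)=x_\alpha+x_\beta$ is measurable from $\mathcal P(\kappa)\otimes\mathcal P(\kappa)$ to $\mathrm{Ba}_w$. Its values at distinct unordered pairs are more than $1/2$ apart, as one sees from the largest index that does not cancel. So every symmetric subset of $\kappa^2$ is the preimage of a closed set, and is measurable.

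By (F1) there is an injection $r:\kappa\to\mathbb R$. The conditions $r(\alpha)<r(\beta)$, $r(\alpha)=r(\beta)$ and $r(\alpha)>r(\beta)$ partition $\kappa^2$ into three measurable pieces. Every subset of a piece is the intersection of that piece with a symmetric set. ∎

## 3. Measurable enumeration of supports

A *projection system* on $X$ is a uniformly bounded family of operators $(P_A)_{A\subset\Gamma}$, with $\Gamma\neq\emptyset$, such that $P_AP_B=P_{A\cap B}$ and $\bigcup\{P_FX:F\text{ finite}\}$ is dense in $X$. In particular, $P_\Gamma$ is the identity.

For each $x$, the map $A\mapsto P_Ax$ is norm continuous on $2^\Gamma$. Indeed, it is locally constant when $x\in P_FX$ with $F$ finite, and in general it is a uniform limit of such maps. Put
$$\operatorname{supp}x=\{\gamma:P_{\Gamma\setminus\{\gamma\}}x\ne x\}.$$
This set is countable: if $x$ is a limit of vectors in $P_{F_k}X$, then $\operatorname{supp}x\subset\bigcup_kF_k$. We have $P_{\Gamma\setminus G}x=x$ for finite $G$ disjoint from the support. By continuity, $P_Ax=x$ whenever $A\supset\operatorname{supp}x$.

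**Lemma 2.** *Let $(P_A)_{A\subset\Gamma}$ be a projection system with $|\Gamma|\le\mathfrak c$. Suppose $\mathcal F\subset X^*$ contains a countable separating family and is closed under composition with each $P_A$. Then, for $\Sigma=\sigma(\mathcal F)$, there are discretely measurable maps $\gamma_n:X\to\Gamma$ such that*
$$\operatorname{supp}x\subset\{\gamma_n(x):n\in\mathbb N\}\qquad(x\in X).$$
*Consequently $P_{\{\gamma_1(x),\dots,\gamma_n(x)\}}x\to x$.*

*Proof.* Assume $\Gamma\subset\Delta$, and put $P_A=P_{A\cap\Gamma}$ for $A\subset\Delta$. Let $(\varphi_k)$ be a separating sequence in $\mathcal F$, and define
$$v_x(A)=\sum_k\frac{|\varphi_k(x-P_{\Delta\setminus A}x)|}{2^k(1+\|\varphi_k\|)}.$$
This function is $\Sigma$-measurable in $x$ and continuous in $A\in2^\Delta$. Moreover $v_x(\emptyset)=0$, and $v_x(\{\gamma\})>0$ exactly when $\gamma\in\operatorname{supp}x$.

For a finite word $t$ and a rational $r>0$, define $b_{t,r}(x)\in\Delta$ recursively. Start with $t$. Having reached a word $s$, append $0$ if $v_x([s0])>r$, and append $1$ otherwise. Each finite initial segment of $b_{t,r}(x)$ depends measurably on $x$.

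*Every $\gamma\in\operatorname{supp}x$ equals some $b_{t,r}(x)$.* Choose a rational $r$ with $0<r<v_x(\{\gamma\})$. By continuity at $\emptyset$ and at $\{\gamma\}$, there is a finite set $F\ni\gamma$ such that
$$A\cap F=\emptyset\ \Rightarrow\ v_x(A)<r,\qquad A\cap F=\{\gamma\}\ \Rightarrow\ v_x(A)>r.$$
Choose $t$ with $[t]\cap F=\{\gamma\}$. The recursion then follows $\gamma$ at every step.

Now fix $b=b_{t,r}$ and an arbitrary set $A\subset\Gamma$. We have
$$v_x(A\cap\{b(x)\})=\lim_m v_x\bigl(A\cap[b(x)|m]\bigr).$$
Each function on the right is measurable in $x$, because $b(x)|m$ takes finitely many values, on measurable sets. The left side is positive exactly on
$$E_A=\{x:b(x)\in A\cap\operatorname{supp}x\},$$
so $E_A\in\Sigma$.

Redefine $b$ to be a fixed point of $\Gamma$ outside $E_\Gamma$. The preimage of $A$ is then $E_A$ or $E_A\cup(X\setminus E_\Gamma)$, so the new map is discretely measurable. Enumerate these countably many maps as $(\gamma_n)$. ∎

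**Lemma 3.** *Let $|\Gamma|\le\mathfrak c$, and let $h:X\times2^\Gamma\to\mathbb R$ be $\Sigma$-measurable in the first variable and continuous in the second. If $\beta_1,\dots,\beta_k:X\to\Gamma$ are discretely measurable, then $x\mapsto h(x,\{\beta_1(x),\dots,\beta_k(x)\})$ is $\Sigma$-measurable.*

*Proof.* With $\Gamma\subset\Delta$, it is the limit as $m\to\infty$ of the measurable functions $h(x,\Gamma\cap\bigcup_i[\beta_i(x)|m])$. ∎

## 4. Proofs of Theorems A and B

**Lemma 4.** *Let $|\Gamma|\le\mathfrak c$, let $\nu$ be a signed Radon measure on a compact set $K\subset2^\Gamma$, and let $q$ be a polynomial in $n$ variables. Then $\gamma\mapsto\int q[\gamma]\,d\nu$ is $\mathcal P(\Gamma)^{\otimes n}$-measurable.*

*Proof.* By linearity, it suffices to treat $\nu(E_{\gamma_1}\cap\dots\cap E_{\gamma_n})$, where $\nu$ is a probability and $E_\beta=\{x\in K:\beta\in x\}$.

The measure algebra of $\nu$ has Maharam type at most $\mathfrak c$. By Maharam's theorem [6, §332], it has a measure-preserving embedding into the measure algebra of the usual product measure $\lambda$ on $2^\Delta$. Given $\varepsilon>0$, approximate the image of each $E_\beta$ within $\varepsilon$ by a clopen set $C_\beta$. Our function is then uniformly within $n\varepsilon$ of $\lambda(C_{\gamma_1}\cap\dots\cap C_{\gamma_n})$. It suffices to show that this last function is measurable.

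Write
$$C_\beta=\{z:(z_{\xi_1(\beta)},\dots,z_{\xi_{l(\beta)}(\beta)})\in W_\beta\},\qquad W_\beta\subset2^{l(\beta)}.$$
The measure of the intersection is determined by the numbers $l(\gamma_i)$, the sets $W_{\gamma_i}$, and the truth values of the equalities $\xi_a(\gamma_i)=\xi_b(\gamma_j)$. There are countably many possibilities for these data. By (F2), each occurs on a set in $\mathcal P(\Gamma)^{\otimes n}$. ∎

On an adequate compact space $K\subset2^\Gamma$, the formula $P_Af(x)=f(x\cap A)$ defines a projection system on $C(K)$.

**Proposition 5.** *Let $K\subset2^\Gamma$ be adequate, with $|\Gamma|\le\mathfrak c$, and let $\mu$ be a strictly positive Radon probability on $K$. Put $\mu_A(f)=\int P_Af\,d\mu$ and $\Sigma=\sigma(\mu_A:A\subset\Gamma)$. Then every norm-continuous $\Phi$ satisfying $(*)$ is $\Sigma$-measurable.*

*Proof.* For finite $G\subset\Gamma$, let $e_G(x)=\prod_{\gamma\in G}x_\gamma$ and $m(G)=\int e_G\,d\mu$. Then $m(G)>0$ exactly when $G\in K$. Put
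$$c_G(f)=\sum_{H\subset G}(-1)^{|G\setminus H|}f(H)\quad\text{if }G\in K,$$
and $c_G(f)=0$ otherwise. Möbius inversion gives, for finite $F$,
$$P_Ff=\sum_{G\subset F}c_G(f)e_G.\tag{1}$$
Integrating and inverting again, we get
$$m(G)c_G(f)=\sum_{H\subset G}(-1)^{|G\setminus H|}\mu_H(f).\tag{2}$$

Let $D$ be a countable dense subset of $2^\Gamma$. If $\mu_A(f)=0$ for all $A\in D$, then by continuity this holds for all $A$, and (2) and (1) give $f=0$. Also $\mu_A\circ P_B=\mu_{A\cap B}$. So Lemma 2 applies and provides maps $\gamma_n:C(K)\to\Gamma$.

Fix $n$. For $I\subset\{1,\dots,n\}$, let $G_I(f)=\{\gamma_i(f):i\in I\}$. The function $f\mapsto m(G_I(f))$ is $\Sigma$-measurable by Lemma 4. The right side of (2), with $G=G_I(f)$, is $\Sigma$-measurable by Lemma 3. Here we partition $C(K)$ according to which of $\gamma_1(f),\dots,\gamma_n(f)$ coincide, and this partition is measurable by (F2). Since $c_G=0$ when $m(G)=0$, it follows that $f\mapsto c_{G_I(f)}(f)$ is measurable.

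Let $a_I(f)=c_{G_I(f)}(f)$ if $\gamma_i(f)\ne\gamma_j(f)$ for all $i\in I$ and all $j<i$. Otherwise let $a_I(f)=0$. These functions are measurable, and by (1),
$$P_{\{\gamma_1(f),\dots,\gamma_n(f)\}}f=\sum_Ia_I(f)\prod_{i\in I}x_{\gamma_i(f)}.$$
Round each of the $2^n$ coefficients down to a multiple of $4^{-n}$. This gives a rational polynomial $q_{n,f}$, depending measurably on $f$, such that
$$f_n:=q_{n,f}[\gamma_1(f),\dots,\gamma_n(f)]\longrightarrow f\quad\text{in norm}.$$
By $(*)$, the function $f\mapsto\Phi(f_n)$ is measurable on each of the countably many measurable sets $\{f:q_{n,f}=q\}$. Hence $\Phi(f)=\lim_n\Phi(f_n)$ is measurable. ∎

**Proof of Theorem B.** Sufficiency is Proposition 5. For necessity, Lemma 4 says that $\gamma\mapsto q[\gamma]$ is measurable from $\mathcal P(\Gamma)^{\otimes n}$ to $\mathrm{Ba}_w$. ∎

For $K$ as in Proposition 5, we record three consequences.

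* **(a)** *The norm is $\mathrm{Ba}_w$-measurable.* Indeed, $\|q[\gamma]\|=\lim_j(\int q[\gamma]^{2j}d\mu)^{1/(2j)}$, so the norm satisfies $(*)$ by Lemma 4.
* **(b)** *If $|\Gamma|$ is Kunen, then $\mathrm{Ba}_w=\mathrm{Bo}$.* Indeed, every continuous function satisfies $(*)$ by (F3).
* **(c)** *If $K$ is separable, then $\mathrm{Ba}_p=\mathrm{Ba}_w$.* Take $\mu=\sum_k2^{-k}\delta_{d_k}$ with $(d_k)$ dense, so that $\Sigma\subset\mathrm{Ba}_p$. Every bounded linear functional satisfies $(*)$ by Lemma 4, so $\mathrm{Ba}_w\subset\Sigma$.

**Proof of Theorem A.** We may assume $L$ is infinite, so that $\operatorname{dens}C(L)=w(L)$.

A countable set of points whose evaluations separate $C(L)$ is dense in $L$. A separating sequence of norm-one measures $\nu_k$ gives the strictly positive probability $\sum_k2^{-k}|\nu_k|$, and forces $w(L)\le\mathfrak c$. With (F1) and Lemma 1, these observations prove necessity in parts 1 and 2. They also show that each condition in part 3 implies the next.

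In all remaining implications, $w(L)\le\mathfrak c$ and $L$ carries a strictly positive probability $\nu$. Let $\pi:K_0\to L$ be a continuous surjection, with $K_0\subset2^{\Gamma_0}$ adequate. Let $\Gamma$ be the union of the supports of the functions $g\circ\pi$, where $g$ runs through a dense subset of $C(L)$ of size $w(L)$. Then $|\Gamma|\le w(L)$ and $\pi(x\cap\Gamma)=\pi(x)$ for all $x\in K_0$. So we may assume $\Gamma_0=\Gamma$.

Lift $\nu$ to a Radon probability $\mu_0$ on $K_0$, with support $S$. Then $\pi(S)=L$. Put
$$K=\{x\cap A:x\in S,\ A\subset\Gamma\}.$$
This is a continuous image of $S\times2^\Gamma$, so it is compact and carries a strictly positive probability. It is adequate, and $S\subset K\subset K_0$, so $\pi(K)=L$. If $L$ is separable, choose $\nu$ and $\mu_0$ to be countable sums of point masses. Then $S\times2^\Gamma$ is separable, and hence so is $K$.

The map $g\mapsto g\circ\pi$ embeds $C(L)$ isometrically in $C(K)$. The traces of $\mathrm{Ba}_p$, $\mathrm{Ba}_w$ and $\mathrm{Bo}$ are the corresponding σ-algebras of $C(L)$. The remaining implications now follow from (a), (b) and (c). ∎

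## 5. Proof of Theorem C

**Lemma 6.** *Let $\mathcal F\subset X^*$, and suppose the norm is measurable for $\Sigma=\sigma(\mathcal F)$. Let $Z$ be a metrizable space of Kunen density, and let $g_n:X\to Z$, $n\in\mathbb N$, be measurable from $\Sigma$ to the Borel sets. Suppose separable subspaces $X_F\subset X$ are given for finite $F\subset Z$, and that*
$$x\in\overline{\bigcup\{X_F:F\subset S\text{ finite}\}}$$
*whenever $S\subset Z$ is countable and $\overline S$ contains every $g_n(x)$. Then $\Sigma=\mathrm{Bo}$.*

*Proof.* Take a base $\bigcup_k\mathcal B_k$ of nonempty open subsets of $Z$, with each family $\mathcal B_k$ discrete. Choose points $z_B\in B$ and $z_*\in Z$. Define $p_k(z)=z_B$ if $z\in B\in\mathcal B_k$, and $p_k(z)=z_*$ if $z\notin\bigcup\mathcal B_k$. The preimage of any set under $p_k$ is Borel, and $z$ is in the closure of $\{p_k(z):k\in\mathbb N\}$.

Enumerate the maps $p_k\circ g_n$ as $(s_i)$. They are discretely measurable and take values in a set of Kunen cardinality. The closure of $\{s_i(x):i\in\mathbb N\}$ contains every $g_n(x)$.

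Choose a dense sequence $(y_{F,j})_j$ in each $X_F$. For finite $J\subset\mathbb N$ and $j\in\mathbb N$, the map $x\mapsto y_{\{s_i(x):i\in J\},j}$ is discretely measurable by (F3). Enumerate these maps as $(u_l)$. By hypothesis, $x$ is in the closure of $\{u_l(x):l\in\mathbb N\}$. Hence, for every nonempty closed $C\subset X$,
$$\operatorname{dist}(x,C)=\inf_l\bigl(\|x-u_l(x)\|+\operatorname{dist}(u_l(x),C)\bigr).$$
The first summand is measurable because $x\mapsto x-u_l(x)$ is measurable from $\Sigma$ to $\Sigma$. The second is measurable because $u_l$ is discretely measurable. Thus $C\in\Sigma$. ∎

**Part 1.** The classes $\mathcal S_\alpha$ increase with $\alpha$, and their union is $\mathrm{Ba}_p$. Each is closed under countable unions, finite intersections, translations and nonzero dilations. In particular, countable order implies the Baire–Borel property.

Conversely, let $K$ be Baire–Borel. If $C(K)$ is separable, open sets are countable unions of closed balls, and the order is at most $2$. Otherwise choose $f_\alpha\in C(K)$, for $1\le\alpha<\omega_1$, at mutual distances at least $2$. Let $O$ be the open unit ball.

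Suppose $K$ has no countable order. Every open $U$ equals $\bigcup_nn(O\cap n^{-1}U)$, so for each $\alpha$ there is an open set $U_\alpha\subset O$ outside $\mathcal S_\alpha$. The open sets $O$ and $V=\bigcup_\alpha(f_\alpha+U_\alpha)$ belong to some $\mathcal S_\beta$. Then $U_\beta=O\cap(V-f_\beta)\in\mathcal S_\beta$, a contradiction.

**Part 2.** Having order at most $\alpha$ passes to continuous images. So necessity follows from part 1 and Lemma 1.

For sufficiency, discard the one-point factors, and assume the remaining index set $\Gamma$ is nonempty. Then $|\Gamma|\le w(K)\le\mathfrak c$. Each factor is separable by (F1), so $K$ has a countable dense subset $D$. In particular, the norm is $\mathrm{Ba}_p$-measurable.

For $y,z\in K$, let $\langle y,A,z\rangle$ be the point equal to $y$ on $A$ and to $z$ off $A$. Fix $o\in K$. The operators $P_Af(y)=f(\langle y,A,o\rangle)$ form a projection system. Lemma 2, applied to the evaluations, gives maps $\gamma_n:C(K)\to\Gamma$.

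Let $f_{z,\gamma}\in C(K_\gamma)$ be the slice of $f$ obtained by varying the $\gamma$-th coordinate of $z$. Let $Z$ be the topological sum of the spaces $C(K_\gamma)$, whose density is Kunen. We claim that the countably many maps
$$g_{n,z}:C(K)\to Z,\qquad g_{n,z}(f)=f_{z,\gamma_n(f)}\qquad(n\in\mathbb N,\ z\in D)$$
are measurable from $\mathrm{Ba}_p$ to the Borel sets.

Let $\alpha$ bound the orders of the factors. There is a Borel set $\mathcal U\subset\Delta\times\mathbb R^{\mathbb N}$ whose sections include all $\mathbf\Sigma^0_\alpha$ sets [7, Theorem 22.3]. Given an open $U\subset Z$, we can therefore choose $c_\gamma\in\Delta$ and points $t_k=(t_{k,\gamma})_\gamma\in K$ such that
$$U\cap C(K_\gamma)=\{g:(c_\gamma,(g(t_{k,\gamma}))_k)\in\mathcal U\}\qquad(\gamma\in\Gamma).$$
Then $g_{n,z}(f)\in U$ if and only if
$$\Bigl(c_{\gamma_n(f)},\bigl(f(\langle t_k,\{\gamma_n(f)\},z\rangle)\bigr)_k\Bigr)\in\mathcal U.$$
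The first entry is measurable in $f$ because $\gamma_n$ is discretely measurable. The others are measurable by Lemma 3. This proves the claim.

For finite $F\subset Z$, let $X_F$ be the closed unital algebra generated by the members of $F$, regarded as functions on $K$. Suppose $\overline S$ contains all $g_{n,z}(f)$, and let $\mathcal A$ be the closure of $\bigcup\{X_F:F\subset S\text{ finite}\}$. If $\mathcal A$ does not separate the points $x,y\in K$, then
$$f_{z,\gamma}(x_\gamma)=f_{z,\gamma}(y_\gamma)$$
for $z\in D$ and $\gamma\in\operatorname{supp}f$. This extends to all $z\in K$ by continuity, and it is trivial for $\gamma\notin\operatorname{supp}f$. Changing one coordinate at a time gives $f(\langle y,A,x\rangle)=f(x)$ for finite $A$, and hence $f(y)=f(x)$.

By the Stone–Weierstrass theorem, $f\in\mathcal A$. Lemma 6 now shows that $K$ is Baire–Borel. The statement about powers follows, using part 1 and Lemma 1.

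**Part 3.** Let $H$ be $\exp K$ or $P(K)$. Define $j_n:K^n\to H$ by $j_n(s)=\{s_1,\dots,s_n\}$ or $j_n(s)=\frac1n\sum_i\delta_{s_i}$, respectively. These maps are continuous, and the union of their ranges is dense. Since $K$ has a countable dense set $D$, the space $H$ is separable. So the norm of $C(H)$ is $\mathrm{Ba}_p$-measurable.

Take $Z=C(K)$, which has Kunen density by Lemma 1. Consider the countably many maps sending $f\in C(H)$ to a one-variable slice of $f\circ j_n$ through a point of $D^n$. They are measurable from $\mathrm{Ba}_p$ to $\mathrm{Ba}_p$, and the latter equals $\mathrm{Bo}$ on $C(K)$.

For countable $S\subset C(K)$, let $q_S:K\to\mathbb R^S$ be the evaluation map. It induces a continuous map $\widehat q_S$ from $H$ into the metrizable space $\exp(q_SK)$ or $P(q_SK)$. For finite $F$, let $X_F$ be the separable algebra of continuous functions on $H$ that factor through $\widehat q_F$. These algebras increase with $F$.

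Suppose $\overline S$ contains all the chosen slices of $f$. By Stone–Weierstrass and Lemma 6, it suffices to prove that $f(a)=f(b)$ whenever $\widehat q_Fa=\widehat q_Fb$ for all finite $F\subset S$. This hypothesis implies $\widehat q_Sa=\widehat q_Sb$. Put
$$R=\{(s,t)\in K^2:q_S(s)=q_S(t)\}.$$
Changing one coordinate at a time, as in part 2, gives
$$f(j_n(s))=f(j_n(t))\quad\text{whenever }(s_i,t_i)\in R\text{ for all }i.\tag{3}$$

There is an element $c$ of $\exp R$, respectively $P(R)$, whose two projections are $a$ and $b$. For sets, take $c=R\cap(a\times b)$. For measures, suppose $u,v\in C(K)$ satisfy $u(s)+v(t)\ge0$ on $R$. The function $h(r)=\min\{u(s):q_S(s)=r\}$ is bounded and lower semicontinuous on $q_SK$. Since $u\ge h\circ q_S$ and $v\ge-h\circ q_S$, we get $a(u)+b(v)\ge0$. Thus
$$u(s)+v(t)\longmapsto a(u)+b(v)$$
is a well-defined positive unital functional on a subspace of $C(R)$. Any norm-preserving extension gives the required $c$.

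Approximate $c$ by a net of finite subsets of $R$, respectively of averages of point masses on $R$. Then (3) and continuity give $f(a)=f(b)$. ∎

## 6. Proof of Theorem D

We use the following standard facts [8, §§1.a–1.b]. A σ-Dedekind complete Banach lattice whose norm is not order continuous contains a copy of $\ell_\infty$. An order continuous Banach lattice has weakly compact order intervals. It is also the unconditional sum of disjoint bands $X_\gamma$, each the closed span of an order interval.

The equality $\mathrm{Ba}_w=\mathrm{Bo}$ passes to closed subspaces. It fails for $\ell_\infty$, since Talagrand [12] showed that even its weak and norm Borel sets differ. Together with (F1) and Lemma 1, this proves necessity.

For sufficiency, decompose $X\neq\{0\}$ into nonzero bands $X_\gamma$, $\gamma\in\Gamma$, as above. Then $|\Gamma|\le\operatorname{dens}X$, and the band projections $P_A$ form a projection system. Write $P_\gamma=P_{\{\gamma\}}$.

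Let $(\varphi_k)$ be a separating sequence in $B_{X^*}$. Order intervals are then weakly compact and metrizable, so each $X_\gamma$ is separable. The functional $\varphi=\sum_k2^{-k}|\varphi_k|$ is strictly positive.

*The set $N=\{\psi\in B_{X^*}:|\psi|\le c\varphi\text{ for some }c>0\}$ is weak\* dense in $B_{X^*}$.* For $\psi\ge0$ and $x\ge0$,
$$(\psi\wedge n\varphi)(x)=\min_{0\le y\le x}\bigl(\psi(x-y)+n\varphi(y)\bigr).$$
Minimizers $y_n$ satisfy $\varphi(y_n)\to0$. By weak compactness and strict positivity, $y_n\to0$ weakly. Hence $\psi\wedge n\varphi\to\psi$ in the weak\* topology. A general $\psi\in B_{X^*}$ is therefore the limit of the functionals $\psi^+\wedge n\varphi-\psi^-\wedge n\varphi\in N$.

For each $\gamma$, choose a sequence $(\psi_{\gamma,j})_j$ in $N$ that is $1$-norming for $X_\gamma$, and constants $c_{\gamma,j}>0$ with $|\psi_{\gamma,j}|\le c_{\gamma,j}\varphi$. Define
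$$\theta_j(x)=\sum_\gamma c_{\gamma,j}^{-1}\psi_{\gamma,j}(P_\gamma x).$$
The sum of the absolute values of the terms is at most $\varphi(|x|)$, so $\theta_j\in X^*$. For $y\in X_\gamma$ we have $\|y\|=\sup_jc_{\gamma,j}|\theta_j(y)|$.

Let $(y_{\gamma,i})_i$ be dense in $X_\gamma$, and let $\beta:X\to\Gamma$ be discretely measurable for $\mathrm{Ba}_w$. By Lemma 3, the function
$$\|P_{\beta(x)}x-y_{\beta(x),i}\|=\sup_jc_{\beta(x),j}\bigl|\theta_j(P_{\beta(x)}x)-\theta_j(y_{\beta(x),i})\bigr|$$
is measurable in $x$. Let $i(x)$ be the first index for which it is less than a given $\varepsilon>0$. Then $x\mapsto y_{\beta(x),i(x)}$ is discretely measurable and approximates $P_{\beta(x)}x$ within $\varepsilon$.

Apply this with $\varepsilon=n^{-2}$ to the maps $\gamma_1,\dots,\gamma_n$ of Lemma 2. Add the resulting approximations, omitting repeated values of $\gamma_i(x)$. By (F3), the sum $u_n$ is discretely measurable, and
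$$\|u_n(x)-P_{\{\gamma_1(x),\dots,\gamma_n(x)\}}x\|\le1/n.$$
Hence $u_n(x)\to x$. Every continuous real function $\Phi=\lim_n\Phi\circ u_n$ is therefore $\mathrm{Ba}_w$-measurable, and $\mathrm{Ba}_w=\mathrm{Bo}$.

Finally, a space with an unconditional basis is an order continuous Banach lattice under an equivalent norm. ∎

## 7. Two examples and a remark

**Example 7.** *For each $\kappa$ with $\omega_1\le\kappa\le\mathfrak c$, there is a separable, non-dyadic adequate compact space of weight $\kappa$.*

Take $Y\subset\Delta$ of size $\kappa$, and let $\Gamma=Y\sqcup\mathbb N$. Let $K$ consist of the sets $A\subset\Gamma$ such that no two distinct members of $A\cap Y$ first differ at a position belonging to $A\cap\mathbb N$. This space is adequate, of weight $\kappa$.

Let $T\subset\Gamma$ be finite, and let $A\subset T$ belong to $K$. Choose $m$ larger than the members of $T\cap\mathbb N$, such that the words $y|m$, for $y\in T\cap Y$, are distinct. Then
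$$B=(A\cap\mathbb N)\cup\bigcup_{y\in A\cap Y}(Y\cap[y|m])$$
belongs to $K$, and $B\cap T=A$. There are only countably many such sets $B$, so $K$ is separable.

The closed $G_\delta$ set $\{A\in K:\mathbb N\subset A\}$ is the one-point compactification of a discrete space of size $\kappa$. Closed $G_\delta$ subsets of dyadic spaces are ccc, so $K$ is not dyadic.

**Example 8.** *If $\mathfrak c<2^{\omega_1}$, there is a separable Valdivia compact space of weight $\omega_1$ that is not Baire–Borel.* Thus Theorem A(1) cannot be extended in ZFC from adequate compacta to Valdivia compacta.

Let $(T_\alpha)_{\alpha<\omega_1}$ be infinite, co-infinite subsets of $\mathbb N$, strictly decreasing modulo finite sets. Put $d_s=\{\alpha:s\subset T_\alpha\}$ and
$$K=\{(s,d_s\cap\beta):s\subset\mathbb N,\ \beta\le\omega_1\}\subset2^{\mathbb N}\times2^{\omega_1}.$$
A pair $(s,A)$ is in $K$ exactly when it satisfies two conditions:

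* $s\subset T_\beta$ for every $\beta\in A$;
* if $\alpha<\beta\in A$ and $s$ misses the finite set $T_\beta\setminus T_\alpha$, then $\alpha\in A$.

Both conditions are closed, so $K$ is compact. Its countably supported points are dense, so it is Valdivia. It contains a copy of $[0,\omega_1]$, so its weight is $\omega_1$.

To prove separability, fix $(s,d_s\cap\beta)\in K$ and a finite $G\subset\omega_1$. For large $m$, choose $n>m$ lying in every $T_\alpha$ with $\alpha\in G\cap\beta$, and in no $T_\alpha$ with $\alpha\in G\setminus\beta$. The finite set $s'=(s\cap[1,m])\cup\{n\}$ satisfies $d_{s'}\cap G=d_s\cap\beta\cap G$. Hence the points $(s',d_{s'})$ with $s'$ finite are dense.

Finally, $|K|=\mathfrak c$ gives $|\mathrm{Ba}_p|\le\mathfrak c$, whereas nonseparability of $C(K)$ gives $|\mathrm{Bo}|\ge2^{\omega_1}$.

**Remark 9.** It is asked in [1, Remark 3.7] whether, for Kunen $\kappa$, every closed subset of $2^\kappa$ is the intersection of a decreasing sequence of closed separable sets. The answer is consistently negative.

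Suppose an infinite $\kappa$ has this property, and let $R\subset\kappa^2$. In $2^\kappa\times2^\kappa\cong2^\kappa$, write the closed set $F=\{(A,B):A\times B\subset R\}$ as a decreasing intersection $\bigcap_p\overline{D_p}$, with each $D_p$ countable. A pair $(\alpha,\beta)$ lies in $R$ exactly when the clopen set $\{(A,B):\alpha\in A,\ \beta\in B\}$ meets $F$. By compactness, this happens exactly when it meets every $D_p$. Thus
$$R=\bigcap_p\ \bigcup_{(A,B)\in D_p}A\times B.$$
Miller [9] showed that the least level of the rectangle hierarchy containing all subsets of $\mathfrak c\times\mathfrak c$ can consistently be an arbitrarily large countable ordinal. When that level is infinite, $\mathfrak c$ is Kunen, but some $R$ has no representation of the displayed form.

## References

1. A. Avilés, G. Plebanek, J. Rodríguez, *Measurability in $C(2^\kappa)$ and Kunen cardinals*, Israel J. Math. 195 (2013); arXiv:1103.0247.
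2. A. Avilés, G. Plebanek, J. Rodríguez, *A weak\* separable $C(K)^*$ space whose unit ball is not weak\* separable*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1112.5710.
3. M. G. Bell, *Generalized dyadic spaces*, Fund. Math. 125 (1985), 47–58.
4. G. A. Edgar, *Measurability in a Banach space*, Indiana Univ. Math. J. 26 (1977), 663–677.
5. D. H. Fremlin, *Borel sets in nonseparable Banach spaces*, Hokkaido Math. J. 9 (1980), 179–183.
6. D. H. Fremlin, *Measure Theory, Vol. 3: Measure Algebras*, Torres Fremlin, 2002.
7. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
8. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
9. A. W. Miller, *On the length of Borel hierarchies*, Ann. Math. Logic 16 (1979), 233–267.
10. G. Plebanek, *Compact spaces that result from adequate families of sets*, Topology Appl. 65 (1995), 257–270.
11. L. B. Shapiro, *The space of closed subsets of $D^{\aleph_2}$ is not a dyadic bicompact*, Soviet Math. Dokl. 17 (1976), 937–941.
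12. M. Talagrand, *Comparaison des boréliens d'un espace de Banach pour les topologies fortes et faibles*, Indiana Univ. Math. J. 27 (1978), 1001–1004.
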